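# Reconstruction of stochastic flows of diffeomorphisms from a single image

Claude

*Autonomous unpublished manuscript*

In dimension at least two, a Brownian flow of diffeomorphisms with an isotropic Sobolev covariance is shown to be determined by a single image that it has deformed. On a bounded domain, one scalar image at the final time determines the flow at all earlier times, and also the driving noise. On a closed manifold it determines the flow up to isometries. As consequences, heat kernel measures on diffeomorphism groups are singular to all their non-isometric smooth translates, and a necessary and sufficient condition is obtained for posterior consistency in Bayesian image matching.

*Keywords:* deformable templates; diffeomorphisms; heat kernel measures; identifiability; image matching; posterior consistency; quadratic variation; stochastic flows

## 1. Introduction

Brownian flows of diffeomorphisms [14] are the Brownian motions of the diffeomorphism group, and they provide natural prior distributions for the deformation of images and shapes [6, 10, 19]. This paper asks how much of such a flow can be recovered from its effect on one image.

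Let $H$ be a Sobolev space of vector fields of order $s$ on a bounded domain $\mathcal O\subset\mathbb R^d$, with orthonormal basis $\{f_i\}$. Let $\{\beta_i\}$ be independent Brownian motions, and consider

$$d\phi_t(x)=\sqrt\varepsilon\sum_i f_i(\phi_t(x))\,d\beta_i(t),\qquad \phi_0(x)=x. \tag{1.1}$$

In image matching one is given a template $T$ and noisy measurements of $T\circ\phi_1$, and one wants to estimate $\phi_1$. Budhiraja, Dupuis and Maroulas [6] proved a large deviation principle for such flows. They deduced that, for fixed data and $\varepsilon\to0$, the posterior is governed by the variational problem of [10]. This leaves open whether the posterior finds the true transformation when the data improve.

There is an obvious reason to expect that it does not. The image $T\circ\phi_1$ is unchanged if $\phi_1$ is followed by a diffeomorphism that preserves the level sets of $T$, and for scalar $T$ these form an infinite-dimensional group. The earlier history of the flow looks even less accessible, since many paths have the same endpoint.

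We show that almost surely neither ambiguity occurs. Suppose that $d\ge2$, that $s>d/2+1$, and that the norm of $H$ is rotation invariant to leading order. For every $\varepsilon>0$ and every $T\in H^s_{\rm loc}$ that is not constant on any open set,

$$\sigma(T\circ\phi_1)=\sigma\big(\beta_i(t):i\ge1,\ 0\le t\le1\big)\quad\text{up to null sets.} \tag{1.2}$$

The condition that $T$ be nowhere locally constant is also necessary, and it is equivalent to posterior consistency (Theorem 7.1).

The main result (Theorem 3.1) is local and holds on Riemannian manifolds. It includes incompressible flows, and it requires no knowledge of the template or of the observation time. On a closed manifold it rules out a Cameron–Martin theorem for the heat kernel measure, that is, for the law of $\phi_t$. Quasi-invariance of heat kernel measures holds on loop groups [8] and on infinite-dimensional Heisenberg groups [9], and has been studied for homeomorphisms of the circle in [2]. Pickrell [17] conjectured a Hilbert–Schmidt criterion under which it fails for groups of maps on manifolds of dimension at least two. Corollary 3.3 proves such a failure for diffeomorphism groups. It also shows that, when the isometry group is finite, the bridges of the flow are point masses. This bears on the conditioning of flows on observed endpoints, which is studied in [5, 19].

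The proof uses the small-scale roughness of the image. Noise injected at time $t$ is isotropic for the metric $\phi_t^*g$, so the spatial quadratic variation of the image is a time integral of a function of that metric. This integral is itself a rough function of position, and we can take its covariation with the image. Repeating the operation gives a hierarchy of iterated time integrals. We solve the hierarchy and obtain the path of metrics at each point, up to a change of clock. The roughness of the flow in time then forces the clocks at different points to agree.

Several of the ideas have precedents. Quadratic variations are used in [3, 11] to recover a deterministic deformation of a rough Gaussian template; see also [4]. The principal symbol of a covariance operator is recovered from one realization in [15]. These results correspond to the first level of our hierarchy. Le Jan and Qian [16] showed that the iterated integrals of a finite-dimensional Brownian motion determine its path. The form of the hierarchy is that of nonlinear observability [13], and the synchronization of clocks uses a variant of Hölder roughness [12].

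Our results are qualitative and give no rates. They do not cover $d=1$, infinitely smooth covariances, or general anisotropic principal symbols.

The paper is organized as follows. Section 2 describes the flows. Section 3 states the main theorem and derives it from three results, which are proved in Sections 4, 5 and 6. Section 7 treats image matching. General conventions are listed at the end, and the following notation is used throughout.

- $\mathcal P$ is the set of positive definite $d\times d$ matrices. For $G\in\mathcal P$ we write $\langle\xi,\eta\rangle_G=\xi^\top G\eta$ and $|\xi|_G^2=\langle\xi,\xi\rangle_G$.
- For non-integer $\gamma>0$, $C^\gamma$ is the class of maps, possibly Banach space valued, with $\lfloor\gamma\rfloor$ derivatives that are Hölder of order $\gamma-\lfloor\gamma\rfloor$.
- $\Pi_\xi$ is the orthogonal projection onto the line spanned by $\xi$.

## 2. Preliminaries

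Let $(M,g)$ be a connected smooth Riemannian manifold without boundary, of dimension $d\ge2$. Let $H$ be a separable Hilbert space continuously embedded in the continuous vector fields on $M$, with orthonormal basis $\{f_i\}$. The covariance operator $K$ has kernel $\sum_if_i(x)\otimes f_i(y)$ with respect to Riemannian volume. We realize $\{\beta_i\}$ on the Polish space $\Omega=C([0,\infty):\mathbb R^\infty)$. Given a smooth vector field $b$, consider

$$d\phi_t(x)=b(\phi_t(x))\,dt+\sum_if_i(\phi_t(x))\circ d\beta_i(t),\qquad\phi_0(x)=x. \tag{2.1}$$

The following is assumed in Sections 3–6.

**Condition 2.1.** *The operator $K$ is a classical pseudodifferential operator of order $-2s$, where $\nu\doteq s-d/2>1$. Its principal symbol is*

$$|\xi|^{-2s}\big(c_1\Pi_\xi+c_2(I-\Pi_\xi)\big),$$

*with constants $c_1,c_2\ge0$ that are not both zero. Equation (2.1) has a solution that is continuous on $[0,\infty)\times M$, and each $\phi_t$ is a homeomorphism of $M$.*

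The last requirement is automatic when $M$ is closed. In that case the condition holds for the space of all $H^s$ vector fields, with $K=(1-\Delta)^{-s}$ for the Hodge Laplacian $\Delta$ [18]. It also holds for the divergence-free subspace, with $c_1=0$. Other examples are Matérn covariances on $\mathbb R^d$ and the model of Section 7. The range $\nu>1$ is exactly the range in which $H^s$ embeds in $C^1$.

In a chart in which the inverse metric is $G$, and with respect to Lebesgue measure, the kernel of $K$ has principal symbol

$$q_G(\xi)\doteq(\det G)^{1/2}|\xi|_G^{-2s}\Big(c_2G+(c_1-c_2)\frac{G\xi\xi^\top G}{|\xi|_G^2}\Big). \tag{2.2}$$

Note that $q_{\lambda G}=\lambda^{1-\nu}q_G$ for $\lambda>0$.

Embed $M$ isometrically in some $\mathbb R^n$. Extend all functions on $M$ to a tubular neighborhood by composing with the projection $\pi$ onto $M$. Then (2.1) stands for the Itô equation with coefficients $f_i$ and drift $\hat b=b+\frac12\sum_i(Df_i)f_i$. This drift is smooth on $M$, because the first derivatives of the kernel of an operator of order less than $-d-1$ are smooth along the diagonal.

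Since $K$ maps $H^{-s}_{\rm comp}$ to $H^s_{\rm loc}$, the space $H$ embeds continuously in $H^s_{\rm loc}$. Hence $f=(f_i)$ is locally $C^\gamma$, as a map into $l_2^n$, for every $\gamma<\nu$.

We use the following form of [14, Theorem 4.6.5]. An Itô equation on $\mathbb R^n$ whose coefficients have bounded $C^\gamma$ norm, $\gamma>1$, generates a flow of diffeomorphisms that is continuous in time with values in $C^{\gamma'}_{\rm loc}$, for all $\gamma'<\gamma$. After cutting off the coefficients, this shows that $\phi_t$ is a $C^1$-diffeomorphism and that $t\mapsto\phi_t\in C^\gamma_{\rm loc}$ is continuous for all $\gamma<\nu$. By the linear equation for $D\phi$ and Kolmogorov's criterion, $D\phi_t(x)$ is also locally Hölder in $(t,x)$.

From now on we fix a non-integer $\gamma\in(1,\nu)$ such that

$$\gamma+\min(1,\gamma-1)>\nu. \tag{2.3}$$

## 3. Reconstruction principle

The case of main interest below is $k=\mathrm{id}$. Other choices of $k$ are used for right translations.

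**Theorem 3.1 (Reconstruction).** *Fix a smooth diffeomorphism $k$ of $M$. There is a Borel set $\Omega_0$ of probability one with the following property. Let $\phi,\tilde\phi$ be the flows at any two points of $\Omega_0$. Let $t_1,\tilde t_1>0$, let $T,\tilde T\in H^s_{\rm loc}(M:\mathbb R^m)$, and let $U\subset M$ be nonempty, open and connected. Suppose that*

$$T\circ\phi_{t_1}=\tilde T\circ\tilde\phi_{\tilde t_1}\circ k\quad\text{on }U,$$

*and that this function is not constant on any nonempty open subset of $U$. Then there is an increasing $C^1$-diffeomorphism $\rho:[0,t_1]\to[0,\tilde t_1]$ such that*

$$\phi_t^*g=\dot\rho(t)^{1/(\nu-1)}\,(\tilde\phi_{\rho(t)}\circ k)^*g\quad\text{on }U,\qquad0\le t\le t_1. \tag{3.1}$$

**Corollary 3.2.** *Suppose in addition that $U=M$ and that $M$ has finite volume. Then $t_1=\tilde t_1$, and there is a continuous path of isometries $R_t$ such that*

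$$R_0=k,\qquad\tilde\phi_t\circ k=R_t\circ\phi_t\quad(0\le t\le t_1),\qquad T=\tilde T\circ R_{t_1}.$$

**Proof.** Comparing total volumes in (3.1) gives $\dot\rho=1$. Take $R_t=\tilde\phi_t\circ k\circ\phi_t^{-1}$. □

**Corollary 3.3.** *Let $M$ be closed and $t,\tilde t>0$.*

1. *Let $k_1$ be a diffeomorphism of class $H^s$ and $k_2$ a smooth diffeomorphism. The laws of $\phi_t$ and $k_1\circ\phi_{\tilde t}\circ k_2$ are mutually singular unless $t=\tilde t$ and both $k_1$ and $k_2$ are isometries.*
2. *If the isometry group of $M$ is finite, then $\{\phi_r\}_{r\le t}$ is almost surely a Borel function of $\phi_t$.*

**Proof.** We use Lusin's theorem that two disjoint analytic subsets of a Polish space are separated by a Borel set.

For part 1, apply Corollary 3.2 with $T$ the inclusion $M\subset\mathbb R^n$, $\tilde T=k_1$ and $k=k_2$. Outside the stated case, the images of $\Omega_0$ under the two random maps are disjoint analytic sets.

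In part 2, take $k=\mathrm{id}$ and $T=\tilde T$ the inclusion. Then $R_r=\mathrm{id}$ for all $r$, so on $\Omega_0$ the endpoint determines the path. Given a Borel set of paths, separate the endpoints of the realizations in it from the endpoints of those outside it. This proves measurability. □

Isometries cannot be removed from these statements. On the flat torus with $K=(1-\Delta)^{-s}$ and $b=0$, the constant vector fields contribute an independent Brownian translation, whose bridge is not seen in the endpoint.

We now state the three results on which Theorem 3.1 rests. Let

$$E(t_1)=\mathbb R^d\times C([0,t_1]:\mathcal P),$$

which is an open subset of a Banach space. Its points $X=(p,G)$ will be called *states*. For a continuous path $B$ of $d\times d$ matrices, set

$$\delta_BX\doteq\big(B_{t_1}^\top p,\ -BG-GB^\top\big).$$

For $\xi\ne0$, define a smooth vector field on $E(t_1)$ by

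$$\mathcal D_\xi(X)\doteq\delta_{w\xi^\top}X,\qquad w_t\doteq\int_0^tq_{G_r}(\xi)\,p\,dr. \tag{3.2}$$

We let $\mathcal D_\xi$ act on smooth functionals by differentiation.

**Definition 3.4.** *States $X\in E(t_1)$ and $\tilde X\in E(\tilde t_1)$ are indistinguishable if $\mathcal D_{\xi_1}\cdots\mathcal D_{\xi_l}\,p$ takes the same value at $X$ and $\tilde X$, for all $l\ge0$ and all nonzero $\xi_1,\dots,\xi_l$.*

Let $Q$ be the closed unit cube. Fix countably many charts $\iota$, each defined near $Q$, such that the images of the interior of $Q$ cover $M$. In such a chart let $G_t(x)$ be the inverse of the matrix of $(\phi_t\circ\iota)^*g$. For a scalar template $T$, put

$$\theta=T\circ\phi_{t_1}\circ\iota,\qquad X(x)=\big(\nabla\theta(x),\{G_t(x)\}_{t\le t_1}\big).$$

Define $\tilde G,\tilde\theta,\tilde X$ in the same way from $\tilde\phi,\tilde t_1,\tilde T$ and the chart $k\circ\iota$.

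**Theorem 3.5.** *There is a set of probability one such that, for any two flows from it, any of the charts, any $t_1,\tilde t_1>0$ and any scalar $T,\tilde T\in H^s_{\rm loc}$, the following holds. If $\theta=\tilde\theta$ near an interior point $x$ of $Q$, then $X(x)$ and $\tilde X(x)$ are indistinguishable.*

The next result is deterministic.

**Theorem 3.6.** *Let $(p,G)\in E(t_1)$ and $(p,\tilde G)\in E(\tilde t_1)$ be indistinguishable, with $p\neq0$, and let $e\notin\mathbb Rp$. Put $\xi=p$ if $c_1>0$, and $\xi=e$ if $c_1=0$. Define the strictly increasing clock*

$$\tau_t=\int_0^tp^\top q_{G_r}(\xi)\,p\,dr,$$

*and define $\tilde\tau$ likewise. Then $\tau_{t_1}=\tilde\tau_{\tilde t_1}$, and $\rho=\tilde\tau^{-1}\circ\tau$ satisfies*

$$|e|_{G_t}/|p|_{G_t}=|e|_{\tilde G_{\rho(t)}}/|p|_{\tilde G_{\rho(t)}},\qquad0\le t\le t_1.$$

For $z=(x,e,e')$, with $x$ interior to $Q$ and $e,e'$ linearly independent, let

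$$Y_t(z)=\log\big(|e|_{G_t(x)}/|e'|_{G_t(x)}\big),$$

and define $\tilde Y$ likewise.

**Proposition 3.7.** *There is a set of probability one such that, for any two flows from it and any of the charts, the following holds. Let $Z$ be a compact line segment of parameters $z$. Let $\rho_z:[0,t_1]\to[0,\tilde t_1]$ be increasing $C^1$-diffeomorphisms, with $\dot\rho_z(t)$ Hölder in $(z,t)$. If $Y_t(z)=\tilde Y_{\rho_z(t)}(z)$ for all $z\in Z$ and $t\le t_1$, then $\rho_z$ does not depend on $z$.*

**Proof of Theorem 3.1.** Let $\Omega_0$ be a Borel set of probability one on which Theorem 3.5, Proposition 3.7 and the regularity statements of Section 2 hold. Work in a chart. Let $x\in U$ be a point at which some component of the image has gradient $p\ne0$. Such points are dense in $U$.

Theorems 3.5 and 3.6 give a time change $\rho_{x,e}$ for each $e\notin\mathbb Rp$. If $c_1>0$, it does not depend on $e$. If $c_1=0$, its derivative $\dot\tau/(\dot{\tilde\tau}\circ\rho_{x,e})$ is locally Hölder in $(e,t)$, so it is locally constant in $e$ by Proposition 3.7. It is also even in $e$, and $\mathbb R^d\setminus\mathbb Rp$ is connected modulo sign. Thus in both cases $\rho_{x,e}=\rho_x$.

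Since $e$ is arbitrary, $G_t(x)=\lambda_t\tilde G_{\rho_x(t)}(x)$ for some $\lambda_t>0$. Differentiating $\tau=\tilde\tau\circ\rho_x$ and using the homogeneity of (2.2) gives $\lambda_t^{1-\nu}=\dot\rho_x(t)$. This is (3.1) at $x$, with $\rho_x$ in place of $\rho$. Taking determinants, we find

$$\int_0^t(\det G_r(x))^{(1-\nu)/d}\,dr=\int_0^{\rho_x(t)}(\det\tilde G_r(x))^{(1-\nu)/d}\,dr. \tag{3.3}$$

By continuity, the integrals over $[0,t_1]$ and $[0,\tilde t_1]$ agree at every $x\in U$. Hence (3.3) defines $\rho_x$ on all of $U$, independently of the chart, and $\dot\rho_x(t)$ is locally Hölder in $(x,t)$. Relation (3.1), with $\rho_x$, extends to $U$ by continuity. Now Proposition 3.7, with $e,e'$ fixed, shows that $\rho_x$ is locally constant in $x$. Since $U$ is connected, the result follows. □

## 4. Proof of Theorem 3.5

Fix an integer $N>\nu^2+2\nu$. Let $\mathcal T$ be the set of real smooth functions on $\mathbb R^d$ that are supported in the unit ball and annihilate all polynomials of degree at most $N$. For $\psi\in\mathcal T$ and $h>0$, write

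$$\psi_hu(x)=\int\psi(z)u(x+hz)\,dz,\qquad\text{so that}\qquad\psi_h\partial_ju=-h^{-1}(\partial_j\psi)_hu. \tag{4.1}$$

Fix a nonzero radial $\psi^0\in\mathcal T$ with nonnegative Fourier transform. Let $\mathcal T_0$ be the countable family of functions $P(\partial)\psi^0$, where $P$ is a homogeneous polynomial with rational coefficients.

A *frame* $(y,A)$ consists of a point $y\in M$ and an $n\times d$ matrix $A$ with range $T_yM$. Set $G=(A^\top A)^{-1}$, and define $\zeta_h=(\zeta_h^i)_i\in l_2^n$ by

$$\zeta_h^i(y,A;\psi)=h^{-\nu}\int\psi(z)f_i(y+hAz)\,dz.$$

**Lemma 4.1.** *Let $\psi,\chi\in\mathcal T$ and $h\to0$.*

1. *For $v\in H^s_{\rm loc}$, the quantity $h^{-\nu}\int\psi(z)v(y+hAz)\,dz$ is bounded on compact sets of frames and tends to zero. The vector $\zeta_h$ is bounded on such sets and tends to zero weakly.*
2. *We have*
$$\sum_i\zeta_h^i(y,A;\psi)\zeta_h^i(y,A;\chi)^\top\to(2\pi)^{-d}\int\overline{\hat\psi(\xi)}\hat\chi(\xi)\,Aq_G(\xi)A^\top d\xi.$$
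3. *If $y\ne y'$, then $\sum_i\zeta_h^i(y,A;\psi)\zeta_h^i(y',A';\chi)^\top\to0$.*
4. *If $S\ne0$ is a symmetric trace-free tensor at $y$, then $\sum_i\langle S,\nabla f_i(y)\rangle^2>0$.*

**Proof.** We use the chart $z\mapsto\pi(y+Az)$, which depends smoothly on the frame.

The functions $h^{-\nu-d}\psi(\cdot/h)$ are bounded in $H^{-s}(\mathbb R^d)$, since $\int|\hat\psi|^2|\xi|^{-2s}d\xi<\infty$. So the quantity in part 1 is bounded by a local $H^s$ norm of $v$. For smooth $v$ it is $O(h^{N+1-\nu})$, and convergence follows by density. Taking $v\in H$ gives the assertions on $\zeta_h$. Part 3 holds because the kernel of $K$ is smooth off the diagonal and $N>2\nu$.

For $z,z'$ near zero, Condition 2.1 gives

$$\sum_if_i(y+Az)f_i(y+Az')^\top=(2\pi)^{-d}\int e^{\mathrm i(z-z')\cdot\xi}a(z,\xi)\,d\xi, \tag{4.2}$$

where $a$ is a classical symbol of order $-2s$. The function $h^{-2s}a(hz,\xi/h)$ is bounded by $c|\xi|^{-2s}$ and tends to $Aq_G(\xi)A^\top$. The sum in part 2 equals

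$$(2\pi)^{-d}\iint\psi(z)e^{\mathrm iz\cdot\xi}\,h^{-2s}a(hz,\xi/h)\,\hat\chi(\xi)\,d\xi\,dz,$$

so part 2 follows by dominated convergence.

For part 4, take $A$ orthonormal and regard $S$ as a $d\times d$ matrix. Suppose that $\langle S,\nabla f_i(y)\rangle=0$ for all $i$. Differentiate (4.2) in $z_j$ at $z=0$, multiply on the left by the transpose of the $j$th column of $AS$, and sum over $j$. The result vanishes for all small $z'$. Integrating against $\chi(z'/h)$ and rescaling as above yields

$$\int\hat\chi(\xi)\,q_I(\xi)S\xi\,d\xi=0,\qquad\chi\in\mathcal T_0.$$

Thus $q_I(\xi)S\xi$ is orthogonal to all polynomials on the unit sphere, and so it vanishes. If $c_1>0$, this gives $\xi^\top S\xi=0$ for all $\xi$. If $c_2>0$, it makes every $\xi$ an eigenvector of $S$. In either case $S=0$. □

The next lemma is an elementary version of Bony's paralinearization.

**Lemma 4.2.** *Let $\psi\in\mathcal T$. Let $u$ be a $C^\alpha$ map from a neighborhood of $Q$ to a Banach space, where $\alpha\in(0,\nu)$ is not an integer. Let $F$ be a Banach space valued map defined near $u(Q)$. The following hold uniformly for $x\in Q$.*

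1. *If $F$ is smooth, then*
$$\psi_h(F\circ u)(x)=DF(u(x))\psi_hu(x)+O(h^{\alpha+\min(1,\alpha)}).$$
2. *If $\alpha>1$ and $F$ is $C^\alpha$, then*
$$\psi_h(F\circ u)(x)=DF(u(x))\psi_hu(x)+\int\psi(z)F\big(u(x)+hDu(x)z\big)\,dz+O(h^{\alpha+\min(1,\alpha-1)}).$$

*The constants depend only on $\psi$, the $C^\alpha$ norm of $u$, and norms of $F$ on a neighborhood of $u(Q)$.*

**Proof.** Write $u(x+y)=P(y)+R(y)$, where $P$ is the Taylor polynomial and $|R(y)|\le c|y|^\alpha$. Then

$$F(u(x+y))=F(P(y))+DF(u(x))R(y)+O(|y|^{\alpha+\alpha'}),$$

with $\alpha'=\min(1,\alpha)$ in part 1 and $\alpha'=\min(1,\alpha-1)$ in part 2. Also $\int\psi(z)R(hz)\,dz=\psi_hu(x)$. In part 1, $F\circ P$ is smooth and contributes $O(h^{N+1})$.

In part 2, write $F=F_0+F_1$, where $F_0$ is the Taylor polynomial at $u(x)$. Let $P_1(y)=u(x)+Du(x)y$. The polynomials $F_0\circ P$ and $F_0\circ P_1$ have degree at most $N$, so they contribute nothing. Since $|DF_1(v)|\le c|v-u(x)|^{\alpha-1}$ and $|P(y)-P_1(y)|\le c|y|^2$, we have $F_1(P(y))-F_1(P_1(y))=O(|y|^{\alpha+1})$. □

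Fix a chart $\iota$. We write $\phi_t(x)$ for $\phi_t(\iota(x))\in\mathbb R^n$ and $A_t(x)=D\phi_t(x)$, so that $G_t=(A_t^\top A_t)^{-1}$.

We localize by stopping when the $C^\gamma$ norm of $\phi_t$ on a slightly larger cube reaches a given level, or when the frames $(\phi_t(x),A_t(x))$ leave a given compact set. These stopping times can be chosen to increase to infinity. Up to any one of them, the following martingale is defined for all small $h$:

$$m_t^h(x;\psi)=\sum_i\int_0^tG_rA_r^\top\zeta_h^i(\phi_r(x),A_r(x);\psi)\,d\beta_i(r).$$

Let $B_t^h(x)$ be the matrix whose $j$th column is $-m_t^h(x;\partial_j\psi)$. Define

$$\Lambda_t^{aj,a'j'}(x)=(2\pi)^{-d}\int_0^t\!\!\int|\hat\psi(\xi)|^2\,\xi_j\xi_{j'}\,q_{G_r(x)}^{aa'}(\xi)\,d\xi\,dr.$$

**Proposition 4.3.** *For $\psi\in\mathcal T$, $t_1<\infty$ and any cube $Q'\subset Q$, the following tend to zero in probability as $h\to0$:*

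$$\int_Q\sup_{t\le t_1}\big|h^{-\nu}\psi_h\phi_t(x)-A_t(x)m_t^h(x;\psi)\big|^2dx, \tag{4.3}$$

$$\sup_{r,t\le t_1}\Big|\int_{Q'}\big(B_r^h\otimes B_t^h-\Lambda_{r\wedge t}\big)\,dx\Big|, \tag{4.4}$$

$$\Big(\int_Q\sup_{t\le t_1}|B_t^h|^2dx-8\int_Q|B^h_{t_1}|^2dx\Big)^+. \tag{4.5}$$

**Proof.** It is enough to consider the stopped processes. Below, $o(1)$ denotes terms that are uniformly bounded and tend to zero for each $(\omega,t,x)$. For the coefficients of $d\beta$ this is meant in the $l_2$ norm.

Let $Z_t=h^{-\nu}\psi_h\phi_t(x)$. By the stochastic Fubini theorem, Lemma 4.2 and (2.3), we have $Z_0=o(1)$ and

$$dZ=(D\hat b\,Z+o(1))\,dt+\sum_i\big(Df_i\,Z+\zeta_h^i+o(1)\big)\,d\beta_i.$$

Since $dA=D\hat b\,A\,dt+\sum_iDf_i\,A\,d\beta_i$, Itô's formula gives

$$d(Am^h)=\Big(D\hat b\,Am^h+\sum_iDf_i\,AGA^\top\zeta_h^i\Big)dt+\sum_i\big(Df_i\,Am^h+AGA^\top\zeta_h^i\big)\,d\beta_i.$$

The sum in the drift is $o(1)$ by Lemma 4.1(1). The matrix $AGA^\top$ is the orthogonal projection onto the range of $A$, so $AGA^\top\zeta_h=\zeta_h+o(1)$ by Lemma 4.1(2). The inequalities of Doob and Gronwall now show that $\mathbb E\sup_t|Z_t-A_tm_t^h|^2\to0$, boundedly in $x$. This proves (4.3).

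The entries of $B^h(x)$ are martingales whose brackets have uniformly bounded densities. By Lemma 4.1(2), the brackets at a single point $x$ converge to $\Lambda(x)$. By Lemma 4.1(3) and the injectivity of $\phi_t$, the densities of the brackets between $x$ and $x'\ne x$ tend to zero.

Let $W(x)$ be an entry of $B^h(x)$, and let $V_t^h(x)$ be predictable with uniformly bounded fourth moments. Then

$$\mathbb E\Big|\int_{Q'}\int_0^tV^h(x)\,dW(x)\,dx\Big|^2=\iint_{Q'\times Q'}\mathbb E\int_0^tV^h(x)V^h(x')\,d\langle W(x),W(x')\rangle\,dx\,dx'\to0, \tag{4.6}$$

by the Cauchy–Schwarz inequality and bounded convergence. For two entries $W,W'$ and $r\le t$,

$$W_rW_t'-\langle W,W'\rangle_r=\int_0^tW_{u\wedge r}\,dW'_u+\int_0^rW_u'\,dW_u.$$

Together with (4.6), this gives the convergence in (4.4) for fixed $r,t$. By the Burkholder–Davis–Gundy inequality, increments of $\int_{Q'}B_r^h\otimes B_t^h\,dx$ have $l$th moments at most $c(|r-r'|+|t-t'|)^{l/2}$, for every $l$ and uniformly in $h$. Kolmogorov's tightness criterion makes the convergence uniform.

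For (4.5) we use the pathwise form of Doob's inequality [1]. If $W^*_t=\max_{r\le t}W_r$, then

$$\tfrac12(W_t^*)^2=\int_0^tW\,dW^*=W_tW_t^*-\int_0^tW^*dW.$$

Hence $(W_t^*)^2\le4W_t^2-4\int_0^tW^*dW$. Apply this to $\pm W$, sum over the entries, integrate in $x$ and use (4.6). □

**Proof of Theorem 3.5.** Choose one deterministic sequence $h\to0$ along which (4.3)–(4.5) tend to zero almost surely. We require this for all charts $\iota$ and $k\circ\iota$, all $\psi\in\mathcal T_0$, all rational cubes and all integer time horizons. The rest of the argument is deterministic, so it applies to all templates and all $t_1$ at once.

By (4.4) and (4.5), $B^h$ is eventually bounded in $L^2(Q)$, with the supremum norm in time. Write $\approx$ when a difference tends to zero in this norm.

By (4.1) and (4.3), $h^{1-\nu}\psi_hA\approx AB^h$. Lemma 4.2(1), with $\alpha=\gamma-1$, then gives

$$h^{1-\nu}\psi_hG\approx-B^hG-G(B^h)^\top.$$

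Write $p=\nabla\theta$. Lemma 4.2(2) with $F=T$, Lemma 4.1(1) and (4.3) give $h^{-\nu}\psi_h\theta\approx p\cdot m^h_{t_1}(\cdot\,;\psi)$. Applying this to $\partial_j\psi$ yields $h^{1-\nu}\psi_hp\approx(B^h_{t_1})^\top p$.

The map $x\mapsto X(x)\in E(t_1)$ is $C^{\gamma-1}$. So Lemma 4.2(1) shows that, for every smooth real functional $\Phi$,

$$h^{1-\nu}\psi_h(\Phi\circ X)(x)\approx\ell_x(B^h(x)),\qquad\ell_x(B)\doteq D\Phi(X(x))\,\delta_BX(x).$$

Here $p(x)$ and the linear functional $\ell_x$ are norm continuous in $x$. Approximate them uniformly by functions that are constant on small rational cubes. From (4.4) and the boundedness of $B^h$ we obtain

$$\lim h^{2-2\nu}\int_{Q'}\psi_hp_j\;\psi_h(\Phi\circ X)\,dx=\int_{Q'}\sum_ap_a(x)\,\ell_x\big(\Lambda^{aj,\,\cdot}(x)\big)\,dx.$$

By (3.2), the right-hand side equals

$$(2\pi)^{-d}\int_{Q'}\int|\hat\psi(\xi)|^2\,\xi_j\,(\mathcal D_\xi\Phi)(X(x))\,d\xi\,dx. \tag{4.7}$$

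Now suppose that $\theta=\tilde\theta$ on an open set $V\subset Q$. Let $\Phi$ be a component of $\mathcal D_{\xi_1}\cdots\mathcal D_{\xi_l}p$, and assume that $\Phi\circ X=\Phi\circ\tilde X$ on $V$. This holds for $l=0$. Then (4.7) is the same for both flows whenever $Q'\subset V$. By continuity, at each $x\in V$ the function

$$F(\xi)=\xi_j\big[(\mathcal D_\xi\Phi)(X(x))-(\mathcal D_\xi\Phi)(\tilde X(x))\big]$$

satisfies $\int|\hat\psi|^2F\,d\xi=0$ for all $\psi\in\mathcal T_0$.

This function is continuous off zero, even, and homogeneous of degree $2-2s$. Hence $\int_{S^{d-1}}P^2F=0$ for every homogeneous rational polynomial $P$. By polarization, $F$ is orthogonal on the sphere to all monomials of even degree, and so $F=0$. Since $j$ is arbitrary, the induction on $l$ continues, and the theorem follows. □

## 5. Proof of Theorem 3.6

In this section $p$ denotes the coordinate function on states, and $p_0$ is its common value at the two given states $X,\tilde X$. The vectors $\xi$ and $e$ are fixed. Let $\xi'$ be the member of $\{p_0,e\}$ other than $\xi$, and set

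$$u_t=\frac{\langle\xi,\xi'\rangle_{G_t}}{|\xi|_{G_t}^2},\qquad v_t=\frac{|\xi'|_{G_t}^2}{|\xi|_{G_t}^2}-u_t^2>0.$$

It suffices to show that the two clocks have the same final value, and that $u$ and $v$ are the same functions of the clock at the two states.

Under a variation $\delta G=-w\xi^\top G-G\xi w^\top$, direct differentiation gives

$$\delta\log\det G=\delta\log|\xi|_G^2=-2\,\xi\cdot w,\qquad\delta u=(\xi\cdot w)u-\xi'\cdot w,\qquad\delta v=2(\xi\cdot w)v. \tag{5.1}$$

Given a vector field $\mathcal D$, call a smooth functional $\Phi$ *shared* if $\mathcal D^l\Phi(X)=\mathcal D^l\Phi(\tilde X)$ for all $l\ge0$. Shared functionals remain shared under $\mathcal D$, under smooth functions of finitely many of them, and under differentiation in a parameter. Unmarked integrals extend over the whole time interval of the state in question.

By (3.2), $\mathcal D_\eta p=F(\eta)\eta$, where

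$$F(\eta)\doteq\int p^\top q_{G_t}(\eta)\,p\,dt.$$

Thus $p$ and all the $F(\eta)$ are shared for $\mathcal D_\xi$. Taking $\eta=\xi$ shows that the clocks have the same final value.

*Case 1: $c_1>0$.* Here $\xi=p_0$ and $\xi'=e$. The field $\mathcal D_\xi$ is tangent to the set $\{p=\lambda\xi,\ \lambda>0\}$, to which we restrict. Put $\mathcal D=\lambda^{-1}\mathcal D_\xi$. Since $\lambda$ is shared for $\mathcal D_\xi$, every functional shared for $\mathcal D_\xi$ is shared for $\mathcal D$. From now on the word refers to $\mathcal D$.

Regard the clock as a functional of $G$, with

$$\dot\tau_t=c_1(\det G_t)^{1/2}|\xi|_{G_t}^{2-2s}.$$

The field $\mathcal D$ acts as in (5.1), with $w_t=\int_0^tq_{G_r}(\xi)\xi\,dr$. By (2.2), $\xi\cdot w=\tau$ and $e\cdot w=U_0$, where

$$U_l(t)\doteq\int_0^t\tau_r^l\,u_r\,d\tau_r.$$

With $\kappa=2s-3>0$, we therefore have

$$\mathcal D\dot\tau=\kappa\tau\dot\tau,\qquad\mathcal D\tau=\frac\kappa2\tau^2,\qquad\mathcal Du=\tau u-U_0,\qquad\mathcal Dv=2\tau v. \tag{5.2}$$

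An integration by parts gives

$$\mathcal DU_l=\Big(\frac{l\kappa}2+\kappa+1+\frac1{l+1}\Big)U_{l+1}-\frac{\tau^{l+1}}{l+1}U_0. \tag{5.3}$$

Next, $|\xi+ye|_G^2=|\xi|_G^2\big((1+yu)^2+y^2v\big)$. Substituting in (2.2), for small real $y$ we get

$$\lambda^{-2}F(\xi+ye)=\int(1+yu)^{-2s}\,\Theta\Big(\frac{y^2v}{(1+yu)^2}\Big)\,d\tau,\qquad\Theta(z)=\frac{1+(c_2/c_1)z}{(1+z)^{s+1}}. \tag{5.4}$$

Every Taylor coefficient of (5.4) at $y=0$ is shared. The first two show that $\int d\tau$ and $\int u\,d\tau$ are shared. The coefficient of $U_{l+1}$ in (5.3) is positive, so by induction $\int\tau^lu\,d\tau$ is shared for every $l$. A continuous function on a compact interval is determined by its moments. Hence $u$ is the same function of $\tau$ at the two states.

The function $\Theta$ is analytic and nonconstant. Thus $\Theta(z)=1+\Theta_jz^j+O(z^{j+1})$ for some $j\ge1$ with $\Theta_j\ne0$. The coefficient of $y^{2j}$ in (5.4) is

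$$\binom{-2s}{2j}\int u^{2j}d\tau+\Theta_j\int v^jd\tau.$$

By (5.2) and (5.3), each $\mathcal D^l\int u^{2j}d\tau$ is the integral against $d\tau$ of a polynomial in $\tau,u,U_0,U_1,\dots$. By the previous paragraph it has the same value at both states. So $\int u^{2j}d\tau$ is shared, and therefore so is $\int v^jd\tau$. Finally,

$$\mathcal D\int\tau^lv^j\,d\tau=\Big(\frac{l\kappa}2+\kappa+2j\Big)\int\tau^{l+1}v^j\,d\tau.$$

All moments of $v^j$ therefore agree. Since $v>0$, it too is the same function of $\tau$ at the two states.

*Case 2: $c_1=0$.* Here $\xi=e$ and $\xi'=p_0$. Take $\mathcal D=\mathcal D_\xi$, which is tangent to $\{p=p_0+\lambda\xi,\ \lambda\in\mathbb R\}$. Since $q_G(\xi)\xi=0$, on this set we have $\xi\cdot w=0$ and $p_0\cdot w=\tau$, where

$$\dot\tau_t=c_2(\det G_t)^{1/2}|\xi|_{G_t}^{2-2s}v_t.$$

By (5.1), $\mathcal Du=-\tau$, while $\mathcal D$ annihilates $v$, $\dot\tau$ and $\tau$. Formula (2.2) gives

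$$F(p_0+y\xi)=(y-\lambda)^2I_0(y),\qquad I_l(y)\doteq\int\tau^l\big((y+u)^2+v\big)^{-s-1}d\tau.$$

The functional $\lambda$ is shared and vanishes at both states. So $I_0(y)$ is shared for $y\ne0$, and by continuity for all $y$. Moreover,

$$\mathcal D^lI_0=(-\partial_y)^lI_l.$$

The difference between the functions $I_l$ at the two states is thus a polynomial in $y$. It tends to zero as $|y|\to\infty$, so it vanishes. By moments again, for each $y$ the quantity $((y+u)^2+v)^{-s-1}$ is the same function of $\tau$ at the two states. Its dependence on $y$ determines $u$ and $v$. □

## 6. Proof of Proposition 3.7

We first show that $Y$ never closely repeats its own increments.

**Lemma 6.1.** *There is $\alpha\in(0,1]$ such that, almost surely, the following hold on every compact box of parameters $z$, on every bounded time interval, and for every rational $\eta\in(0,\alpha/2)$.*

1. *The map $z\mapsto Y(z)\in C^{1/2-\eta}$ is Hölder of order $\alpha/2$.*
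2. *For all sufficiently small $\delta>0$, and all $z$ and $r_0$,*
$$\operatorname*{osc}_{r\in[r_0,r_0+\delta]}\big(Y_{r+\delta}(z)-Y_r(z)\big)\ge\delta^{1/2+\eta}.$$

**Proof.** The equation for $A_t$ and Itô's formula give $dY=\mu\,dt+\sum_i\sigma^i\,d\beta_i$, where

$$\sigma^i=\big\langle\hat e'\otimes\hat e'-\hat e\otimes\hat e,\ \nabla f_i(\phi_t(x))\big\rangle,\qquad\hat e=\frac{AGe}{|e|_G},\quad\hat e'=\frac{AGe'}{|e'|_G}.$$

The unit vectors $\hat e,\hat e'$ are linearly independent, so $\|\sigma\|_{l_2}>0$ by Lemma 4.1(4). Both $\mu$ and $\sigma$ are locally Hölder functions of $(\phi_t(x),A_t(x),e,e')$.

Localize as in Section 4, and continue $Y$ after the stopping time with $\mu$ and $\sigma$ frozen. We may then assume that $|\mu|\le c$ and $c^{-1}\le\|\sigma\|_{l_2}\le c$. For some $\alpha\in(0,1]$ depending only on $\gamma$, the coefficients are uniformly Hölder of order $\alpha$ in $z$. They are also Hölder of order $\alpha/2$ in $t$ in every $L^l(\Omega)$.

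The Burkholder–Davis–Gundy inequality bounds the $L^l$ norm of the increment of $Y(z)-Y(z')$ over $[r,t]$ by $c|z-z'|^\alpha|t-r|^{1/2}$. Kolmogorov's criterion, applied first in time and then in $z$, gives part 1.

For part 2, fix $z,r_0,\delta$ and an integer $J$, and let $r_j=r_0+j\delta/J$. If the oscillation is at most $2\delta^{1/2+\eta}$, then for every $j<J$,

$$\big|(Y_{r_{j+1}+\delta}-Y_{r_j+\delta})-(Y_{r_{j+1}}-Y_{r_j})\big|\le2\delta^{1/2+\eta}.$$

The second increment is known at time $r_0+\delta$. The first is $N_j+R_j$, where

$$N_j=\sum_i\sigma^i_{r_j+\delta}\big(\beta_i(r_{j+1}+\delta)-\beta_i(r_j+\delta)\big),\qquad\|R_j\|_{L^l}\le c\,\delta^{(1+\alpha)/2}.$$

Since $\eta<\alpha/2$, the probability that some $|R_j|$ exceeds $\delta^{1/2+\eta}$ decays faster than any power of $\delta$.

Given the past at time $r_j+\delta$, the variable $N_j$ is Gaussian with variance at least $\delta/(c^2J)$. It lies within $3\delta^{1/2+\eta}$ of a known value with conditional probability at most $c\sqrt J\delta^\eta$. Successive conditioning bounds the probability that this happens for every $j$ by $(c\sqrt J\delta^\eta)^J$.

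As $J$ is arbitrary, the probability of an oscillation at most $2\delta^{1/2+\eta}$ is $O(\delta^l)$ for every $l$, uniformly in $z$ and $r_0$. For $\delta\in[2^{-j-1},2^{-j}]$, apply this on a net of triples $(z,r_0,\delta)$ of mesh $2^{-Lj}$, and use the Borel–Cantelli lemma. If $L$ is large, part 1 shows that moving to the nearest net point changes the oscillation by $o(\delta)$. This proves part 2. □

**Proof of Proposition 3.7.** Take the event on which Lemma 6.1 holds for all charts $\iota$ and $k\circ\iota$. By subdividing $Z$, we may assume that it lies in one parameter box. Let $\alpha'\le\alpha/2$ be a Hölder exponent of $\dot\rho$, and choose a rational $\eta\in(0,\alpha'/16]$.

Let $z,z'\in Z$ be close, and put $\Delta=|z-z'|^{\alpha'}$ and $\varphi=\rho_{z'}\circ\rho_z^{-1}$. Then $|\dot\varphi-1|\le c\Delta$. With $t=\rho_z^{-1}(r)$, the hypothesis gives

$$\tilde Y_{\varphi(r)}(z)-\tilde Y_r(z)=\big[\tilde Y_{\varphi(r)}(z)-\tilde Y_{\varphi(r)}(z')\big]+\big[Y_t(z')-Y_t(z)\big].$$

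By Lemma 6.1(1), this function of $r$ has $C^{1/2-\eta}$ norm at most $c\Delta$.

Suppose that $\delta\doteq\varphi(r_0)-r_0>0$ for some $r_0$. Since $\varphi(\tilde t_1)=\tilde t_1$, we have $\delta\le c\Delta(\tilde t_1-r_0)$. So for small $\Delta$, the number $\delta$ is small and $r_0+2\delta\le\tilde t_1$. On $[r_0,r_0+\delta]$ we have $|\varphi(r)-r-\delta|\le c\Delta\delta$. Lemma 6.1(2) then gives

$$\delta^{1/2+\eta}\le\operatorname*{osc}_{r\in[r_0,r_0+\delta]}\big(\tilde Y_{r+\delta}(z)-\tilde Y_r(z)\big)\le c\Delta\delta^{1/2-\eta}+c(\Delta\delta)^{1/2-\eta}\le c\Delta^{1/4}\delta^{1/2-\eta}.$$

Hence $\delta\le c\Delta^{1/(8\eta)}\le c|z-z'|^2$. Exchanging $z$ and $z'$, we conclude that

$$\sup_t|\rho_z(t)-\rho_{z'}(t)|\le c|z-z'|^2.$$

Thus $z\mapsto\rho_z(t)$ has zero derivative along $Z$, and it is constant. □

## 7. Application to image analysis

We use the prior of [6, Section 5]. Let $\mathcal O\subset\mathbb R^d$, $d\ge2$, be bounded, open and connected. Let $L$ be a differential operator on vector fields, of order $s>d/2+1$ and with smooth coefficients. Assume that

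$$\|Lv\|_{L^2}\ge c\|v\|_{H^s},\qquad v\in C_c^\infty(\mathcal O:\mathbb R^d).$$

Assume also that $L^*L$ has principal symbol $|\xi|^{2s}(c_1^{-1}\Pi_\xi+c_2^{-1}(I-\Pi_\xi))$, with $c_1,c_2>0$. These assumptions hold for sufficiently high powers of $1-\Delta$, and of the Cauchy–Navier operator $1-a_1\Delta-a_2\nabla\operatorname{div}$ with $a_1>0$ and $a_2\ge0$.

Let $H$ be the completion of $C_c^\infty(\mathcal O:\mathbb R^d)$ in the norm $\|Lv\|_{L^2}$. Its elements extend by zero to $H^s(\mathbb R^d)$. So for fixed $\varepsilon>0$, equation (1.1) defines a flow of $C^1$-diffeomorphisms of $\mathbb R^d$ that fixes every point outside $\mathcal O$. We regard $\phi=\{\phi_t\}_{t\le1}$ as a random element of $C([0,1]:\mathrm{Diff}^1(\mathbb R^d))$.

Let $T\in H^s_{\rm loc}(\mathcal O:\mathbb R^m)$ be bounded, and put $\theta=T\circ\phi_1$. For each $l$, let $\{\mathbb X_i^l\}_i$ be a finite Borel partition of $\mathcal O$. The data $D^l=(D^l_i)_i$ are

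$$D_i^l=\int_{\mathbb X_i^l}\theta(x)\,dx+\sigma_{l,i}N_i^l,$$

where the $N_i^l$ are independent standard normal vectors, independent of the flow. We assume that

$$\max_i\operatorname{diam}\mathbb X_i^l\to0,\qquad\sum_i\sigma_{l,i}^2\to0.$$

The second condition follows from the first if, for example, the average of $\theta$ over each cell is measured with a fixed error variance.

The posterior of $\phi$ is called *consistent* if, for every $\delta>0$, the conditional law of $\phi$ given $D^l$ assigns to the $\delta$-ball about the true $\phi$ a mass that tends to one in probability. Here the true flow is drawn from the prior. Consistency for $\phi_1$ is defined in the same way.

**Theorem 7.1.** *For every $\varepsilon>0$ the following are equivalent.*

1. *The template $T$ is not constant on any nonempty open subset of $\mathcal O$.*
2. *The identity (1.2) holds.*
3. *The posterior of the whole flow $\phi$ is consistent.*
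4. *The posterior of the transformation $\phi_1$ is consistent.*

We first place the model in the setting of Section 2.

**Proposition 7.2.** *The flow (1.1) satisfies Condition 2.1 on $M=\mathcal O$.*

**Proof.** The factor $\varepsilon$ only rescales $c_1$ and $c_2$, so take $\varepsilon=1$. The covariance operator satisfies $\langle Ku,v\rangle_H=\int u\cdot v\,dx$. Hence $L^*LKu=KL^*Lu=u$ for test fields $u$.

Let $P$ be a properly supported classical parametrix of the elliptic operator $L^*L$. Thus $PL^*L=I+R_1$ and $L^*LP=I+R_2$, with $R_1,R_2$ properly supported and smoothing. Then $P=K+R_1K=K+KR_2$, so that

$$K-P=-R_1P+R_1KR_2.$$

This operator has a smooth kernel on $\mathcal O\times\mathcal O$. Therefore $K$ is classical, with the required principal symbol. Finally, the Itô correction is smooth, so (1.1) is of the form (2.1). □

**Proof of Theorem 7.1.** *Part 1 implies part 2.* Apply Corollary 3.2 with $k=\mathrm{id}$ and $\tilde T=T$. Each $R_t=\tilde\phi_t\circ\phi_t^{-1}$ is an isometry of the connected open set $\mathcal O$, and so is the restriction of a rigid motion. It fixes $\partial\mathcal O$ pointwise, and $\partial\mathcal O$ is not contained in a hyperplane. Hence $R_t=\mathrm{id}$. As in Corollary 3.3, $\phi$ is almost surely a Borel function of $\theta$.

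The flow in turn determines the noise. Along partitions $\{r_j\}$ of $[0,t]$ with mesh tending to zero, the Itô isometry gives

$$\sum_j\big(\phi_{r_{j+1}}\circ\phi_{r_j}^{-1}(y)-y\big)\to\sqrt\varepsilon\sum_if_i(y)\beta_i(t)\quad\text{in }L^2.$$

The sequences $(e\cdot f_i(y))_i$, for $y\in\mathcal O$ and $e\in\mathbb R^d$, span a dense subspace of $l_2$. Indeed, a sequence orthogonal to all of them represents the zero element of $H$. So each $\beta_i(t)$ is a function of $\phi$, and (1.2) follows.

*Part 2 implies part 3.* This is a version of Doob's consistency argument [7]. Choose points $x_i^l\in\mathbb X_i^l$. For $\chi\in C_c(\mathcal O)$,

$$\sum_i\chi(x_i^l)D_i^l\to\int\chi\theta\,dx\quad\text{in }L^2.$$

Bounded Lipschitz functions of finitely many such integrals are dense in $L^2(\sigma(\theta))$. Since conditional expectation is the best approximation in $L^2$, it follows that $\mathbb E[\Xi\mid D^l]\to\Xi$ for every $\Xi\in L^2(\sigma(\theta))$.

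By part 2, this applies to all bounded continuous functions of $\phi$. Take a countable convergence-determining family of them and pass to almost surely convergent subsequences. This shows that the posterior converges weakly, in probability, to the point mass at $\phi$.

*Part 3 implies part 4.* This is immediate.

*Part 4 implies part 1.* Let $\Xi$ be a bounded continuous function of $\phi_1$. Then $\mathbb E[\Xi\mid D^l]\to\Xi$ in $L^2$. Since $D^l$ is a function of $\theta$ and of independent noise,

$$\|\mathbb E[\Xi\mid D^l]\|_{L^2}\le\|\mathbb E[\Xi\mid\theta]\|_{L^2}.$$

Therefore $\Xi=\mathbb E[\Xi\mid\theta]$, and $\phi_1$ is a function of $\theta$. The first implication, applied to the identity template, shows that the noise is a function of $\phi_1$. Thus $\beta|_{[0,1]}=\Psi(\theta)$ almost surely, for some Borel map $\Psi$.

Suppose that $T$ is constant on an open ball $V\subset\mathcal O$. Let $v\neq0$ be a smooth field with compact support $V_0\subset V$. For $t_0$ close to $1$, the event

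$$\mathcal E=\{\phi_1\circ\phi_t^{-1}(V_0)\subset V\text{ for all }t\in[t_0,1]\}$$

has positive probability. Put $\tilde\beta_i(t)=\beta_i(t)+\langle v,f_i\rangle_H(t-t_0)^+$. The flow $\tilde\phi$ driven by $\tilde\beta$ solves (1.1) with the additional drift $\sqrt\varepsilon\,v$ after time $t_0$.

By pathwise uniqueness at rational points and continuity, $\tilde\phi(x)=\phi(x)$ for every $x$ whose trajectory avoids $V_0$ during $[t_0,1]$. On $\mathcal E$ this includes every $x$ with $\phi_1(x)\notin V$. Since $\tilde\phi_1$ is a bijection, it maps the remaining points into $V$. Hence $T\circ\tilde\phi_1=T\circ\phi_1$ on $\mathcal E$.

By the Cameron–Martin theorem, $\tilde\beta|_{[0,1]}=\Psi(T\circ\tilde\phi_1)$ almost surely. So $\tilde\beta$ and $\beta$ agree up to time $1$ on $\mathcal E$, which contradicts $v\ne0$. □

**Remark 7.3.** Theorem 7.1 separates the Bayesian formulation from its variational limit. Let $\vartheta\in L^2([0,1]:H)$, and suppose that the true flow solves (1.1) with the additional drift $\vartheta$. Its law is absolutely continuous with respect to the prior. So under part 1 the posterior, still computed from the prior without drift, recovers this flow for every $\varepsilon>0$.

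Now let $\vartheta$ be tangent to the level sets of $T$. At $\varepsilon=0$ its flow leaves the image unchanged, and the variational problem of [10] with exact data returns the identity. Thus a motion that is invisible in the deterministic model becomes visible under an arbitrarily small amount of flow noise.

## Notational conventions

- The transpose of $A$ is $A^\top$, and $|A|$ is its Frobenius norm.
- The Fourier transform is $\hat\psi(\xi)=\int e^{-\mathrm iz\cdot\xi}\psi(z)\,dz$.
- $\mathrm{Diff}^1$ is the Polish group of $C^1$-diffeomorphisms, with locally uniform convergence of the maps, their inverses, and the first derivatives of both.
- $\operatorname{osc}$ denotes the supremum minus the infimum.
- The letter $c$ denotes a positive constant that may change between occurrences. The constants $c_1,c_2$ always refer to the principal symbol.
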